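# The height of the critical beta-splitting tree: an Airy correction and a limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The height $H_n$ of Aldous's critical beta-splitting tree with $n$ leaves was recently shown by Ma to be asymptotic to a constant times $(\log n)^2$. Ma asked for the second-order behaviour. We prove that the next term has order $(\log n)^{4/3}$, with a coefficient given by the first zero of the Airy function. We also prove that the remainder, divided by $\log n$, converges in law and with all moments to a randomly shifted Gumbel variable. These results hold for every binary fragmentation tree in which a block of size $m$ splits at rate $\log m+B+o(1)$. The proof treats the clades as a branching system of Ornstein-Uhlenbeck type.

*MSC:* 60J80, 60C05. *Keywords:* beta-splitting tree, fragmentation, Ornstein-Uhlenbeck type process, travelling wave.

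## 1. Introduction

A Markov branching tree records how a set of $n$ individuals is broken into smaller and smaller clades, until only singletons remain. The beta-splitting family was introduced by Aldous [1] to model phylogenies, and it has a phase transition at $\beta=-1$. For $\beta>-1$ the height is logarithmic; see [9, 19] for sharp results in the case of binary search trees. For $-2<\beta<-1$ it grows like a power of $n$, and the tree has a continuum limit [11].

This paper is about the critical case. A clade of size $m\ge2$ splits into clades of sizes $i$ and $m-i$ with probability
$$
\frac{1}{2\,(1+\frac12+\dots+\frac1{m-1})}\cdot\frac{m}{i(m-i)},\qquad 1\le i\le m-1. \tag{1.1}
$$
The *height* $H_n$ is the largest number of edges between the root and a leaf.

Aldous and Pittel [4] proved a central limit theorem for the depth of a typical leaf, and showed that $H_n$ has order $(\log n)^2$; see [2] for a survey. The best result known to us is Ma's theorem [13] that $H_n/(\log n)^2$ converges almost surely to an explicit constant. The companion paper [14] concerns the height in continuous time, which is a different quantity. Open Problem 1.2 of [13] asks for the second-order fluctuations of $H_n$, and in particular whether the scale $(\log n)^{4/3}$ governs the almost sure correction.

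We solve this problem and find the limit law. With $\ell=\log n$, we show (Theorem 3.2 and Proposition 4.1) that
$$
\frac{H_n-C_1\ell^2+C_2\ell^{4/3}}{\ell}\ \Longrightarrow\ C_3+C_4\,(\log D+G). \tag{1.2}
$$
Here $C_1\approx0.976$, $C_2\approx1.61$ and $C_4\approx0.81$. The variable $D$ is the limit of a derivative martingale, and $G$ is an independent Gumbel variable. We also obtain (Corollary 3.3) the mean, the variance, and an almost sure expansion with error $O(\ell\log\ell)$.

Our use of a moving exponent has a parallel in Shi's work [20] on fragmentations whose log-sizes feel a linear drift. There the drift is absorbed by letting the exponent of the additive martingale move: one studies $\sum_iX_i(t)^{pe^{\theta t}}$ and integrates the cumulant along the exponent.

Such a drift is hidden in the height problem. Consider a clade of size $e^\ell$ that has to produce $k$ more generations, and give it the position $y\approx vk/\ell-\ell/2$, where $v$ is defined in (2.2). When the log-size drops by $\Delta$, the position moves by about $\Delta+\Delta y/\ell$. The clades therefore behave like an outward Ornstein-Uhlenbeck (OU) type branching system with a slowly changing index.

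The analogues of Shi's martingales use the weights $\exp(-sk+\int_0^\ell p)$, where the exponent $p$ solves $\phi(p(\ell))=s\ell$ and $-\phi$ is the cumulant. Each of these weights is critical at only one value of $\ell$. We let $s$ move as well, so as to stay critical, and compensate with an Airy factor. This gives additive functionals accurate enough to determine the centering up to $o(\ell)$. We then join them to a travelling wave and use monotonicity.

Several ingredients come from the study of fronts. Corrections with exponent $1/3$ for branching Brownian motion with decreasing variance were found by Fang and Zeitouni [10]. The Airy constant is due to Maillard and Zeitouni [15] and to Nolen, Roquejoffre and Ryzhik [17], and [15] also contains a limit law. Mallein [16] obtained the Airy term for time-inhomogeneous branching random walks. Matching a wave with an outer linear solution is the method of [18], and limits of the form (1.2) go back to [7, 12]. These works do not cover $H_n$. In our setting the environment depends on the clade, the effective variance degenerates near the leaves, and the randomness in the number of small splits contributes at the order of the fluctuations.

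Section 2 treats the travelling wave. Section 3 states and proves the results for general fragmentation trees. Section 4 specializes them to (1.1). One Taylor expansion is postponed to Appendix A.

## 2. Homogeneous fragmentations and travelling waves

We first collect the known facts that we need, and then sharpen the tail estimate for the critical wave.

### 2.1. Preliminaries: binary homogeneous fragmentations

Let $\nu$ be a measure on $(0,1)$, invariant under $x\mapsto1-x$, with $0<\int x(1-x)\,\nu(dx)<\infty$. Let $(X_i(t))_{i\ge1}$ be the homogeneous fragmentation started from unit mass, in which a mass $s$ splits into $(sx,s(1-x))$ at rate $\nu(dx)$. Set
$$
\phi(p):=\int\big(1-x^p-(1-x)^p\big)\,\nu(dx),\qquad p\ge1. \tag{2.1}
$$
This function is smooth and strictly concave on $(1,\infty)$, and $\phi(2)/2=\phi(3)/3$. Hence $q\phi'(q)=\phi(q)$ has a unique solution, and $2<q<3$. We write
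$$
v:=\phi'(q)=\phi(q)/q,\qquad \sigma^2:=-\phi''(q),\qquad \tau:=\phi'''(q). \tag{2.2}
$$

For a function $F$ on $(0,1]$, put
$$
J[F]:=\int\big(F(x)+F(1-x)-F(1)\big)\,\nu(dx).
$$
Throughout the paper $\Delta:=-\log x$. Differentiating (2.1) gives
$$
J[x^q]=-qv,\qquad J[x^q\Delta]=v,\qquad J[x^q\Delta^2]=\sigma^2,\qquad J[x^q\Delta^3]=\tau. \tag{2.3}
$$
For a function $g$ on $\mathbb R$, define
$$
\mathcal L_0g(y):=J[g(y+\Delta)]-vg'(y),\qquad
\mathcal N_0g(y):=\int g(y-\log x)\,g(y-\log(1-x))\,\nu(dx).
$$
By (2.3), $\mathcal L_0$ annihilates $e^{-qy}$ and $ye^{-qy}$.

**Lemma 2.1** ([5, 6]). *The derivative martingale $\sum_i(-\log X_i(t)-vt)X_i(t)^qe^{qvt}$ converges almost surely to a limit $D\in(0,\infty)$. The function*
$$
\omega(y):=1-\mathbb E\exp(-De^{-qy})
$$
*solves $\mathcal L_0\omega=\mathcal N_0\omega$, and $e^{qy}\omega(y)/y$ has a positive finite limit as $y\to\infty$.*

Differentiating under the expectation shows that
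$$
0<-\omega'\le q\omega,\qquad |\omega''|\le2q^2\omega,\qquad \omega(-\infty)=1,\qquad \omega'(-\infty)=0. \tag{2.4}
$$
Fix $R>0$. Since $q>2$, we have, uniformly for $y\ge-R$ and $s\ge0$,
$$
\omega(y)\asymp(1+|y|)e^{-qy},\qquad e^{-qs}\omega(y)\le\omega(y+s)\le Ce^{-2s}\omega(y),\qquad \mathcal N_0\omega(y)\asymp\omega(y)^2. \tag{2.5}
$$

### 2.2. The tail of the critical wave

**Lemma 2.2.** *There are unique constants $b\in\mathbb R$ and $\rho>0$ such that*
$$
w(y):=\omega(y-b)=\rho\,ye^{-qy}+r(y),\qquad |r|+|r'|+|r''|\le Cw^2\ \text{ on }[0,\infty).
$$
*Moreover, $\mathcal L_0r=\mathcal L_0w=\mathcal N_0w$.*

*Proof.* Let $W(y):=e^{qy}\omega(y)$, so that $W'\ge0$ by (2.4). Let $\Lambda$ be the image of $2x^q\nu(dx)$ under $x\mapsto\Delta$; this is the tilted Lévy measure of [20]. Its first moment is $v$, so $s\mapsto\Lambda((s,\infty))/v$ is the density of a positive random variable $\xi$. Using $\phi(q)=qv$, we get
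$$
e^{qy}\mathcal L_0\omega(y)=\int\big(W(y+s)-W(y)\big)\Lambda(ds)-vW'(y)=v\big(\mathbb EW'(y+\xi)-W'(y)\big).
$$

Put $g(y):=e^{qy}\mathcal N_0\omega(y)/v$ and $Q(y):=\sum_{i\ge0}\mathbb Eg(y+S_i)$, where $S$ is a random walk from $0$ with steps distributed as $\xi$. By (2.4) and (2.5), both $g$ and $g'$ are $O((1+|y|)^2e^{-qy})$ on each half-line $[-R,\infty)$. The same holds for $Q$ and $Q'$, because $\sum_i\mathbb E[(1+S_i)^2e^{-qS_i}]<\infty$.

By the wave equation, the continuous function $F:=W'+Q\ge0$ satisfies $F(y)=\mathbb EF(y+\xi)$ on $\mathbb R$. Deny's theorem [8] states that such a function is a mixture of exponentials $e^{sy}$ with $\mathbb Ee^{s\xi}=1$. As $\xi>0$, the function $F$ is a constant $F_0$. Therefore
$$
W(y)=F_0y+F_1+\int_y^\infty Q(s)\,ds
$$
for some $F_1$, and $F_0>0$ by Lemma 2.1. Take $b=F_1/F_0$ and $\rho=F_0e^{qb}$. Uniqueness is clear, and the last assertion holds because $\mathcal L_0[ye^{-qy}]=0$. ∎

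The shifted wave $w$ also satisfies (2.4) and (2.5).

## 3. The height of fragmentation trees

### 3.1. The model and its basic properties

For $m\ge2$, define a measure $\nu_m$ by
$$
\nu_m(\{i/m\}):=\binom mi\int x^i(1-x)^{m-i}\,\nu(dx),\qquad 1\le i\le m-1.
$$
Its total mass is $\phi(m)$. In the *fragmentation tree* associated with $\nu$, a clade of size $m$ splits into $(mx,m(1-x))$, where $x$ has law $\nu_m/\phi(m)$. The two children then evolve independently. Let $H_n$ be the height of the tree with $n$ leaves, with $H_1=0$.

These trees are the genealogies of the restrictions to $\{1,\dots,n\}$ of one exchangeable fragmentation of $\mathbb N$; see [11]. We use this coupling, under which $H_n$ is non-decreasing in $n$.

Our standing assumption is that, for some $B\in\mathbb R$,
$$
\phi(m)=\log m+B+o(1),\qquad m\to\infty. \tag{3.1}
$$

**Lemma 3.1.** *Let $F\in C^1[0,1]$ vanish at $0$ and $1$, and let $F'$ be $M$-Lipschitz. Then $|\int F\,d\nu_m-\int F\,d\nu|\le CM/m$.*

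*Proof.* We have $\int F\,d\nu_m=\int\mathbb EF(Z_x/m)\,\nu(dx)$, where $Z_x$ is binomial with parameters $(m,x)$. Taylor's formula gives $|\mathbb EF(Z_x/m)-F(x)|\le Mx(1-x)/(2m)$. ∎

In particular, there is an interval $I_0=[x_0,1-x_0]$ with $x_0>0$ such that
$$
\sup_m\int x(1-x)\,\nu_m(dx)<\infty,\qquad \liminf_{m\to\infty}\nu_m(I_0)>0. \tag{3.2}
$$

Let $\Theta(s,s'):=s+s'-ss'$. It is non-decreasing in each variable as long as the other is at most $1$. For a function $U(m,k)$, set
$$
\mathcal TU(m,k):=\frac1{\phi(m)}\int\Theta\big(U(mx,k),U(m(1-x),k)\big)\,\nu_m(dx).
$$
Decomposing at the root shows that $u(m,k):=\mathbb P(H_m\ge k)$ satisfies
$$
u(m,k+1)=\mathcal Tu(m,k),\qquad m\ge2,\ k\in\mathbb Z. \tag{3.3}
$$
Define $J_m$ like $J$, with $\nu_m$ in place of $\nu$. Then
$$
\phi(m)\big(\mathcal TU(m,k)-U(m,k+1)\big)=\mathcal LU(m,k)-\mathcal NU(m,k), \tag{3.4}
$$
where
$$
\begin{aligned}
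\mathcal LU(m,k)&:=J_m[U(mx,k)]-\phi(m)\big(U(m,k+1)-U(m,k)\big),\\
\mathcal NU(m,k)&:=\int U(mx,k)\,U(m(1-x),k)\,\nu_m(dx).
\end{aligned}
$$

### 3.2. A limit theorem for the height

Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. Set
$$
A:=\alpha\Big(\frac{\sigma^2}{2qv}\Big)^{1/3},\qquad c_*:=B-\frac{qv}2-\frac1q+\frac{\tau}{6\sigma^2}.
$$
With $b$ as in Lemma 2.2, the centering is
$$
a_n:=\frac{(\log n)^2}{2v}-\frac{3A}{4v}(\log n)^{4/3}+\frac{c_*+b}{v}\log n.
$$

**Theorem 3.2.** *Assume (3.1). Let $G$ be independent of $D$, with $\mathbb P(G\le z)=\exp(-e^{-z})$. Then*
$$
\frac{H_n-a_n}{\log n}\ \Longrightarrow\ \frac{\log D+G}{qv}.
$$
*Moreover, there are $C,\lambda>0$ such that*
$$
\mathbb P\big(|H_n-a_n|\ge z\log n\big)\le Ce^{-\lambda z},\qquad n\ge2,\ z\ge0. \tag{3.5}
$$

**Corollary 3.3.** *Assume (3.1). Almost surely,*
$$
H_n=\frac{(\log n)^2}{2v}-\frac{3A}{4v}(\log n)^{4/3}+O(\log n\,\log\log n).
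$$
*All moments converge in Theorem 3.2. In particular, with $\gamma$ denoting Euler's constant,*
$$
\mathbb EH_n=a_n+\frac{\mathbb E\log D+\gamma+o(1)}{qv}\log n,\qquad
\operatorname{Var}H_n\sim\frac{\operatorname{Var}(\log D)+\pi^2/6}{q^2v^2}(\log n)^2.
$$

*Proof.* Let $n_j=\lceil e^j\rceil$. By (3.5) and the Borel–Cantelli lemma, $H_{n_j}-a_{n_j}=O(j\log j)$ almost surely. The first claim follows because $H_n$ is monotone and $a_n$ varies by $O(j)$ on $[n_j,n_{j+1}]$. The bound (3.5) also gives uniform integrability of all powers. ∎

We prove the theorem by enclosing $u$ between a supersolution and a subsolution of (3.3). The recursion is invariant under shifts of $k$, and a fixed shift is invisible on the scale $\log n$. It will therefore be enough to check the two inequalities for large $m$.

### 3.3. Additive functionals with a moving exponent

Fix $c\in\mathbb R$. To a pair $(m,k)$ with $k\ge0$ we attach
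$$
\ell:=\log m,\qquad \varepsilon:=\ell^{-1/3},\qquad
y=y_c(m,k):=\frac{vk}{\ell}-\frac\ell2+\frac34A\ell^{1/3}-c,\qquad t:=\varepsilon y.
$$
We write $\varepsilon_x,y_x,t_x$ for the same quantities at $(mx,k)$. We use the following conventions.

- We fix an integer $m_1\ge3$ with $\frac14A(\log m_1)^{-2/3}\le\frac1{10}$. Any function of $(m,k)$ given by a formula in $\varepsilon,y,t$ is *set to zero for $m<m_1$*.
- A fraction $x$ is *small* if $x<\ell^{-10}$, and *regular* otherwise.
- Asymptotic notation refers to $m\to\infty$, uniformly in the stated range of $k$. The symbol $\tilde O$ hides a fixed power of $\log\ell$.

The first lemma exhibits the OU type drift.

**Lemma 3.4.**

1. *If $mx\ge m_1$, then $y_x\ge y+\frac25\Delta$. If in addition $x$ is small, then $e^{-2(y_x-y)}\le\ell^{-8}$.*
2. *If $m$ is large, $x$ is regular and $y\le0$, then $y_x\le y+2\Delta$.*
3. *If $x$ is regular and $|t|\le\log^2\ell$, then*
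$$
y_x=y+\Delta+\varepsilon^2(t-A)\Delta+\varepsilon^3\big(c\Delta+\tfrac12\Delta^2\big)+\tilde O(\varepsilon^4)\Delta.
$$

*Proof.* At fixed $k$ we have $\partial_\ell y=-vk\ell^{-2}-\frac12+\frac14A\ell^{-2/3}\le-\frac25$, which gives the first claim. The other two follow from $\Delta\le10\log\ell$ and the identity
$$
y_x-y=\Big(y+\frac\ell2-\frac34A\ell^{1/3}+c\Big)\frac{\Delta}{\ell-\Delta}+\frac\Delta2-\frac34A\big(\ell^{1/3}-(\ell-\Delta)^{1/3}\big).\qquad∎
$$

We shall often use the following consequence of (3.1) and (3.2). Suppose that $F(1)=0$, that $|F(x)|\le Kx(1-x)$ for regular $x$, and that $|F(x)|\le K'$ for small $x$. Then
$$
|J_m[F]|\le C(K+\ell K'). \tag{3.6}
$$

Near $y=0$, the operator $\mathcal L$ is close to $\mathcal L_0$.

**Lemma 3.5.** *Fix $R>0$. Let $m$ be large and $-R\le y\le\log\ell$. Let $g\in C^2(\mathbb R)$ satisfy $|g^{(i)}(y+s)|\le Me^{-2s}$ for $s\ge0$ and $i=0,1,2$. Then*
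$$
|\mathcal L[g(y)]-\mathcal L_0g(y)|\le CM\varepsilon.
$$

*Proof.* The function $F(x):=g(y+\Delta)$ vanishes at $0$ and satisfies $|F''|\le2M$. Lemma 3.1 gives $J_m[F]=J[F]+O(M/m)$.

By Lemma 3.4, the value of $g$ at the child $(mx,k)$ differs from $F(x)$ by at most $CM\varepsilon x^2\Delta$ for regular $x$, and by at most $CM\ell^{-8}$ for small $x$. By (3.6), this changes $J_m$ by $O(M\varepsilon)$.

Finally, $\phi(m)(g(y+v/\ell)-g(y))=vg'(y)+O(M/\ell)$. ∎

On the scale $y\asymp\ell^{1/3}$, the drift produces a linear potential.

**Lemma 3.6.** *Let $f\in C^4[0,\infty)$ be bounded with bounded derivatives, and let $j\in\{-1,0\}$. Uniformly for $0\le t\le\log^2\ell$,*
$$
\mathcal L\big[e^{-qy}\varepsilon^jf(t)\big]=e^{-qy}\varepsilon^j\big(\varepsilon^2\mathcal Af(t)+\varepsilon^3\mathcal B_jf(t)+o(\varepsilon^3)\big),
$$
*where*
$$
\begin{aligned}
\mathcal Af&:=\tfrac12\sigma^2f''-qv(t-A)f,\\
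\mathcal B_jf&:=\tfrac\tau6f'''+\big(v(\tfrac43t-A)-q\sigma^2(t-A)\big)f'+\big(\tfrac{jv}3-\tfrac{q\sigma^2}2-\tfrac{q^2v^2}2+qv(B-c)\big)f.
\end{aligned}
$$

The proof is given in Appendix A.

We now choose $f$ so as to cancel both displayed orders. Put $\mu:=\alpha/A=(2qv/\sigma^2)^{1/3}$ and
$$
h(t):=\frac{\mathrm{Ai}(\mu t-\alpha)}{\mu\,\mathrm{Ai}'(-\alpha)}.
$$
Then $\mathcal Ah=0$, $h(0)=0$, $h'(0)=1$, and $h>0$ on $(0,\infty)$. The function $h$ and its derivatives decay faster than any exponential.

Let $\vartheta:=\tau\mu^3/6$. Since $h'''=\mu^3(h+(t-A)h')$, we have
$$
\mathcal B_{-1}h=(e_1t+e_0)h'+(e_2-qvc)h,
$$
with
$$
e_1=\vartheta+\tfrac43v-q\sigma^2,\qquad e_0=-A(\vartheta+v-q\sigma^2),\qquad e_2=\vartheta-\tfrac v3-\tfrac{q\sigma^2}2-\tfrac{q^2v^2}2+qvB.
$$
Set $P(t):=-(e_1t^2/2+e_0t)/\sigma^2$ and $h_1:=Ph$. Then $\mathcal Ah_1=-(e_1t+e_0)h'-\frac12e_1h$. As $e_2-\frac12e_1=qvc_*$, we obtain
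$$
\mathcal Ah_1+\mathcal B_{-1}h=qv(c_*-c)\,h. \tag{3.7}
$$

Fix $\eta\in(0,\frac12)$ and let $h_2(t):=1-e^{-t}$. The function $\mathcal Ah_2$ is negative at $0$ and tends to $-\infty$, while $h$ is bounded below on compact subsets of $(0,\infty)$. We can therefore fix $\delta>0$ with
$$
\sup_{t\ge0}\big(\delta\mathcal Ah_2(t)-qv\eta\,h(t)\big)<0. \tag{3.8}
$$
For $y\ge0$, define
$$
V^\pm:=e^{-qy}\big(\varepsilon^{-1}h(t)+h_1(t)\pm\delta h_2(t)\big).
$$
Here and below, *an object with superscript $\pm$ is built with $c=c_*\pm\eta$*.

**Proposition 3.7.** *There is $\delta'>0$ such that, for large $m$,*
$$
\begin{aligned}
\mathcal LV^+&\le-\delta'\varepsilon^2e^{-qy}&&\text{if } t\ge0,\\
\mathcal LV^-&\ge\delta'\varepsilon^2e^{-qy}&&\text{if } 0\le t\le\log^2\ell.
\end{aligned}
$$

*Proof.* For $0\le t\le\log^2\ell$, Lemma 3.6 and (3.7) give
$$
e^{qy}\mathcal LV^\pm=\pm\varepsilon^2\big(\delta\mathcal Ah_2-qv\eta h\big)+o(\varepsilon^2),
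$$
and (3.8) applies.

Now let $t>\log^2\ell$. Every child of size at least $m_1$ has $y_x\ge y$, $t_x\ge t$ and $\varepsilon_x\ge\varepsilon$. At these children, and at $(m,k)$ and $(m,k+1)$, the bracket in the definition of $V^+$ is therefore $\delta+O(\ell^{-3})$. Hence
$$
e^{qy}\mathcal LV^+=\delta\,e^{qy}\mathcal L[e^{-qy}]+O(\ell^{-2}).
$$
The quantity $e^{qy}\mathcal L[e^{-qy}]$ is non-increasing in $k$, because $y_x-y$ increases with $k$. At the last $k$ with $t\le\log^2\ell$, it is at most $-\varepsilon^2$, by Lemma 3.6 with $f=1$ and $j=0$. ∎

### 3.4. Comparison and proof of the limit theorem

**Joining the wave to the Airy profile.** Define
$$
\Omega^\pm:=\begin{cases}w(y),&y\le0,\\ \rho V^\pm+r(y),&y\ge0,\end{cases}
\qquad E^\pm:=\Omega^\pm-w(y).
$$
For $y\ge0$ we have
$$
E^\pm=\rho e^{-qy}\big(\varepsilon^{-1}(h(t)-t)+h_1(t)\pm\delta h_2(t)\big),
$$
which vanishes at $y=0$. Regard $E^\pm$ as a function of $(\ell,y)$. We have $|h(t)-t|\le Ct^2$, $|h'(t)-1|\le Ct$ and $|h|+|h_1|+|h_2|\le Ct$. For all $m\ge m_1$, it follows that
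$$
|E^\pm|+|\partial_yE^\pm|+|\partial_\ell E^\pm|\le C\varepsilon(1+y)^2e^{-qy}\quad(y>0),
\qquad |\Omega^\pm|\le Cw(y)\quad(y\in\mathbb R). \tag{3.9}
$$

By increasing $m_1$, we may also assume that, for all $m\ge m_1$,
$$
\Omega^+\ge0,\qquad (1-\eta)\Omega^-\le1,\qquad \Omega^-<0\ \text{ when } t\ge\log^2\ell. \tag{3.10}
$$
The second property follows from (3.9), and so does the first when $y\le\log\ell$. For $t\ge\log^2\ell$ we have $e^{qy}\Omega^\pm=\pm\rho\delta+o(1)$. In the remaining range $1+\varepsilon P(t)\ge\frac12$, so that $e^{qy}V^+\ge\frac12\varepsilon^{-1}h+\delta h_2\ge\delta/2$, whereas $e^{qy}r(y)=o(1)$.

**Lemma 3.8.** *Fix $R>0$. For large $m$ and $y\ge-R$,*
$$
\mathcal L\Omega^+\le(1+\eta)\,\mathcal N\Omega^+.
$$
*For large $m$, $y\ge-R$ and $t\le\log^2\ell$,*
$$
\mathcal L\Omega^-\ge(1-\eta)\,\mathcal N\Omega^-.
$$

*Proof.* We first show that
$$
\mathcal N\Omega^\pm=(1+o(1))\,\mathcal N_0w(y)\qquad\text{for }-R\le y\le\log\ell. \tag{3.11}
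$$
Let $F(x):=w(y-\log x)\,w(y-\log(1-x))$. If $x$ and $1-x$ are regular, the integrand of $\mathcal N\Omega^\pm$ is $(1+o(1))F(x)$, by Lemma 3.4, (2.4) and (3.9). Otherwise both this integrand and $F(x)$ are $O(\ell^{-8}w(y)^2)$. By (2.4) and (2.5) we have $|F''|\le Cw(y)^2$. Lemma 3.1 and the relation $\mathcal N_0w\asymp w^2$ now give (3.11).

We distinguish three ranges of $y$.

*The range $-R\le y\le0$.* Lemma 3.5 gives $\mathcal L[w(y)]=\mathcal N_0w(y)+O(\varepsilon)$. By (3.9) and Lemma 3.4, the function $E=E^\pm$ satisfies:

- $|E(mx,k)-E(m,k)|\le C\varepsilon(1-x)$ for $x\ge\frac12$;
- $|E(mx,k)|\le C\varepsilon x$ for regular $x\le\frac12$;
- $|E(mx,k)|\le C\ell^{-8}$ for small $x$;
- $|E(m,k+1)-E(m,k)|\le C\varepsilon/\ell$.

Hence $\mathcal LE=O(\varepsilon)$, and $\mathcal L\Omega^\pm=(1+o(1))\mathcal N_0w(y)$. Both claims follow from (3.11).

*The range $0\le y\le\log\ell$.* Here $\Omega^\pm=\rho V^\pm+r$ at every point involved in $\mathcal L\Omega^\pm$. Lemma 3.5 applies to $r$ with $M=Cw(y)^2$, and gives $\mathcal L[r(y)]=(1+o(1))\mathcal N_0w(y)$. By Proposition 3.7, $\pm\mathcal LV^\pm\le0$. Both claims again follow from (3.11).

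*The range $y\ge\log\ell$.* Since $w$ is decreasing and $q>2$,
$$
|\mathcal L[r(y)]|+|\mathcal N\Omega^\pm|\le C\ell\,w(y)^2\le C\ell^{1-q}(\log\ell)^2e^{-qy}=o(\varepsilon^2)\,e^{-qy}.
$$
The claims now follow from Proposition 3.7. ∎

**The two barriers.** For $k\ge1$, set
$$
\overline U:=\min\big(1,(1+\eta)\Omega^+\big),\qquad \underline U:=\max\big(0,(1-\eta)\Omega^-\big).
$$
For $k\le0$, set $\overline U:=1$. By (3.10), both functions take values in $[0,1]$.

**Lemma 3.9.** *There is $m_0\ge m_1$ such that, for all $m\ge m_0$,*
$$
\mathcal T\overline U(m,k)\le\overline U(m,k+1)\quad(k\in\mathbb Z),\qquad
\mathcal T\underline U(m,k)\ge\underline U(m,k+1)\quad(k\ge1).
$$

*Proof.* *The upper barrier.* Define $y_\eta$ by $(1+\eta)w(y_\eta)=1$. If $k\le0$ or $y\le y_\eta-\frac1{10}$, then $\overline U(m,k+1)=1$ for large $m$, and there is nothing to prove.

Otherwise consider the smaller child. Either its size is below $m_1$, or its position is at least $y+\frac25\log2\ge y_\eta+\frac1{10}$. For large $m$ we thus have $(1+\eta)\Omega^+\le1$ at this child. This follows from the first bound in (3.9) if its fraction is regular, and from the second bound and Lemma 3.4 if it is small.

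Truncating the value at the larger child can then only decrease $\Theta$. By (3.4) and Lemma 3.8,
$$
\mathcal T\overline U(m,k)\le\mathcal T[(1+\eta)\Omega^+](m,k)\le(1+\eta)\,\Omega^+(m,k+1).
$$
Since also $\mathcal T\overline U\le1$, the first inequality is proved.

*The lower barrier.* Let $R\ge2+2\log(1/x_0)$, and suppose first that $y\le-R$. Let $y'$ be the position of the larger child. By Lemma 3.4,
$$
y\le y'\le y+8x(1-x)\le2-R.
$$
The value of $\underline U$ at this child is therefore $s=(1-\eta)w(y')\le1-\eta$. Let $s'\ge0$ be the value at the smaller child. Then $\Theta(s,s')\ge s+\eta s'$. When $x\in I_0$, Lemma 3.4 gives $s'\ge(1-\eta)w(0)$. Finally, $\underline U(m,k+1)\le(1-\eta)w(y)$. Altogether,
$$
\phi(m)\big(\mathcal T\underline U(m,k)-\underline U(m,k+1)\big)\ge\eta(1-\eta)w(0)\,\nu_m(I_0)-C\sup_{z\le2-R}|w'(z)|,
$$
where $C$ does not depend on $R$. By (2.4) and (3.2), we can fix $R$ so that the right-hand side is positive for large $m$.

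If $y\ge-R$ and $t\le\log^2\ell$, then the monotonicity of $\Theta$, (3.4) and Lemma 3.8 give
$$
\mathcal T\underline U(m,k)\ge\mathcal T[(1-\eta)\Omega^-](m,k)\ge(1-\eta)\,\Omega^-(m,k+1).
$$
This suffices, because $\mathcal T\underline U\ge0$. If $t>\log^2\ell$, then $\underline U(m,k+1)=0$ by (3.10). ∎

*Proof of Theorem 3.2.*

**Convergence in law.** By (3.10), there is an integer $K\ge1$ such that $\underline U(m,k)=0$ whenever $m<m_0$ and $k>K$. We claim that, for all $m\ge1$,
$$
u(m,k+m_0)\le\overline U(m,k)\quad(k\in\mathbb Z),\qquad u(m,k-K)\ge\underline U(m,k)\quad(k\ge1). \tag{3.12}
$$
For $m<m_0$ this holds because $0\le H_m<m_0$. The second inequality is also trivial for $k\le K$. The remaining cases follow by induction on $m$, from (3.3), Lemma 3.9 and the monotonicity of $\mathcal T$ on functions with values in $[0,1]$.

Let
$$
Y_n:=y_{c_*}(n,H_n)=b+v\,\frac{H_n-a_n}{\log n}.
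$$
A fixed shift of $k$ changes $y$ by $O(1/\log n)$. Hence (3.12) and (3.9) give, for every $z\in\mathbb R$,
$$
(1-\eta)\,w(z+\eta)\le\liminf_{n\to\infty}\mathbb P(Y_n\ge z)\le\limsup_{n\to\infty}\mathbb P(Y_n\ge z)\le(1+\eta)\,w(z-\eta).
$$
Letting $\eta\to0$, we find that $\mathbb P(Y_n-b\ge z)\to\omega(z)$. Since $\omega(z)=\mathbb P(\log D+G\ge qz)$, the convergence in law follows.

**Tail bounds.** Each $H_n$ is bounded, so it is enough to prove (3.5) for large $n$. Fixing $\eta$ in (3.12) and using (3.9), we obtain $\mathbb P(Y_n\ge z)\le Ce^{-2z}$ for $z\ge0$.

For the lower tail, take $c=c_*$ and write $\bar u:=1-u$. By the convergence just proved, there are $m_2\ge m_1$ and $p_0>0$ such that $\bar u(m,k)\le1-p_0$ whenever $m\ge m_2$ and $y\le0$.

Let $\Delta_*:=-\log\max(x,1-x)$, so that $\Delta_*\le4x(1-x)$. By (3.2), there are $\lambda_0>0$ and $m_3\ge m_2/x_0$ such that
$$
\int e^{2\lambda_0\Delta_*}\big(1-p_0\mathbf 1_{I_0}(x)\big)\,\nu_m(dx)\le\phi(m),\qquad m\ge m_3. \tag{3.13}
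$$
We also take $m_3$ large enough for Lemma 3.4(2) to apply to all $x\ge x_0$.

We prove by induction on $m$ that
$$
\bar u(m,k)\le C_0\,e^{\lambda_0y_{c_*}(m,k)},\qquad m\ge m_2,\ k\ge0. \tag{3.14}
$$
If $C_0$ is large, (3.14) is trivial when $k=0$, when $m<m_3$, and when $y\ge-2\log(1/x_0)$. Write any other pair as $(m,k+1)$, and let $y=y_{c_*}(m,k)$.

The larger child has position at most $y+2\Delta_*$, and the induction hypothesis applies to it. If $x\in I_0$, the smaller child has size at least $m_2$ and non-positive position. By (3.3) and (3.13),
$$
\bar u(m,k+1)=\frac1{\phi(m)}\int\bar u(mx,k)\,\bar u(m(1-x),k)\,\nu_m(dx)\le C_0e^{\lambda_0y}.
$$
Since $y\le y_{c_*}(m,k+1)$, this proves (3.14), and hence (3.5). ∎

## 4. An application to the critical beta-splitting tree

The representation of the critical beta-splitting tree by an exchangeable fragmentation is studied in [3]. It allows us to apply Section 3. Let $\psi$ be the digamma function.

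**Proposition 4.1.** *Theorem 3.2 and Corollary 3.3 hold for the tree defined by (1.1), with $B=\gamma$ and*
$$
q\psi'(q)=\psi(q)+\gamma,\qquad v=\psi'(q),\qquad \sigma^2=-\psi''(q),\qquad \tau=\psi'''(q).
$$
*In particular, almost surely,*
$$
\lim_{n\to\infty}\frac{H_n-(\log n)^2/(2v)}{(\log n)^{4/3}}=-\frac{3\alpha}{4}\Big(\frac{\sigma^2}{2qv^4}\Big)^{1/3}.
$$

*Proof.* Take $\nu(dx)=dx/(2x(1-x))$. A beta integral gives $\nu_m(\{i/m\})=m/(2i(m-i))$, which is proportional to (1.1). By symmetry,
$$
\phi(p)=\int_0^1\frac{1-x^{p-1}}{1-x}\,dx=\psi(p)+\gamma.
$$
Hence (3.1) holds with $B=\gamma$. ∎

Numerically, $q\approx2.410$, $v\approx0.5126$ and $\sigma^2\approx0.2577$, which give the constants quoted after (1.2).

This answers Open Problem 1.2 of [13]. The scale $(\log n)^{4/3}$ does govern the almost sure correction, and that correction is deterministic. The random fluctuations appear on the smaller scale $\log n$.

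## Appendix A. Proof of Lemma 3.6

Let $x$ be regular. By Lemma 3.4(3),
$$
\begin{aligned}
e^{-q(y_x-y)}&=x^q\Big(1-q\varepsilon^2(t-A)\Delta-q\varepsilon^3\big(c\Delta+\tfrac12\Delta^2\big)+\tilde O(\varepsilon^4)\Delta\Big),\\
(\varepsilon_x/\varepsilon)^j&=1+\tfrac j3\varepsilon^3\Delta+\tilde O(\varepsilon^4)\Delta,\\
t_x&=t+\varepsilon\Delta+\varepsilon^3\big(\tfrac43t-A\big)\Delta+\tilde O(\varepsilon^4)\Delta.
\end{aligned}
$$
Put $U:=e^{-qy}\varepsilon^jf(t)$. Taylor's formula for $f$ at $t$ gives
$$
e^{qy}\varepsilon^{-j}U(mx,k)=F(x)+\tilde O(\varepsilon^4)\,x^q\Delta,
$$
where
$$
\begin{aligned}
F(x):=x^q\Big\{&f+\varepsilon\Delta f'+\varepsilon^2\Big(\tfrac12\Delta^2f''-q(t-A)\Delta f\Big)\\
&+\varepsilon^3\Big(\tfrac16\Delta^3f'''+\big(\tfrac43t-A\big)\Delta f'-q(t-A)\Delta^2f'+\big(\tfrac j3\Delta-qc\Delta-\tfrac q2\Delta^2\big)f\Big)\Big\}.
\end{aligned}
$$

For small $x$, both $F(x)$ and $e^{qy}\varepsilon^{-j}U(mx,k)$ are $O(\ell^{-8})$. For the latter we use Lemma 3.4(1), the boundedness of $f$, and $\varepsilon_x^j\le\varepsilon^j$.

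Since $q>2$, the functions $x^q\Delta^i$ belong to $C^2[0,1]$. By (3.6), Lemma 3.1 and (2.3),
$$
\begin{aligned}
e^{qy}\varepsilon^{-j}J_m[U(mx,k)]={}&-qvf+\varepsilon vf'+\varepsilon^2\mathcal Af\\
&+\varepsilon^3\Big(\tfrac\tau6f'''+\big(v(\tfrac43t-A)-q\sigma^2(t-A)\big)f'+\big(\tfrac{jv}3-qvc-\tfrac{q\sigma^2}2\big)f\Big)+\tilde O(\varepsilon^4).
\end{aligned}
$$

Replacing $k$ by $k+1$ adds $v\varepsilon^3$ to $y$ and $v\varepsilon^4$ to $t$. Since $\phi(m)=\varepsilon^{-3}+B+o(1)$,
$$
e^{qy}\varepsilon^{-j}\phi(m)\big(U(m,k+1)-U(m,k)\big)=-qvf+\varepsilon vf'+\varepsilon^3\big(\tfrac12q^2v^2-qvB\big)f+o(\varepsilon^3).
$$
Subtracting this from the previous display proves the lemma. ∎

## References

[1] D. Aldous. Probability distributions on cladograms. In *Random Discrete Structures*, IMA Vol. Math. Appl. 76, Springer, 1996.

[2] D. Aldous and S. Janson. The critical beta-splitting random tree II: overview and open problems. arXiv:2303.02529.

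[3] D. Aldous and S. Janson. The critical beta-splitting random tree III: the exchangeable partition representation and the fringe tree. arXiv:2412.09655.

[4] D. Aldous and B. Pittel. The critical beta-splitting random tree I: heights and related results. *Ann. Appl. Probab.* 35, 2025.

[5] J. Berestycki, S. C. Harris and A. E. Kyprianou. Traveling waves and homogeneous fragmentation. *Ann. Appl. Probab.* 21, 2011.

[6] J. Bertoin and A. Rouault. Additive martingales and probability tilting for homogeneous fragmentations. Preprint, 2003.

[7] M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. *Mem. Amer. Math. Soc.* 44, 1983.

[8] J. Deny. Sur l'équation de convolution $\mu=\mu*\sigma$. *Séminaire Brelot–Choquet–Deny* 4, 1959–60.

[9] M. Drmota. An analytic approach to the height of binary search trees II. *J. ACM* 50, 2003.

[10] M. Fang and O. Zeitouni. Slowdown for time inhomogeneous branching Brownian motion. *J. Stat. Phys.* 149, 2012.

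[11] B. Haas, G. Miermont, J. Pitman and M. Winkel. Continuum tree asymptotics of discrete fragmentations and applications to phylogenetic models. *Ann. Probab.* 36, 2008.

[12] S. P. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. *Ann. Probab.* 15, 1987.

[13] H. Ma. The height of discrete-time critical beta-splitting trees. arXiv:2609.14329.

[14] H. Ma. Extremal separation times and clade-count dynamics in fragmentation trees: a freezing transition. arXiv:2609.14325.

[15] P. Maillard and O. Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. *Ann. Inst. Henri Poincaré Probab. Stat.* 52, 2016.

[16] B. Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. *Stochastic Process. Appl.* 125, 2015.

[17] J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Power-like delay in time inhomogeneous Fisher–KPP equations. *Comm. Partial Differential Equations* 40, 2015.

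[18] J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Convergence to a single wave in the Fisher–KPP equation. *Chin. Ann. Math. Ser. B* 38, 2017.

[19] B. Reed. The height of a random binary search tree. *J. ACM* 50, 2003.

[20] Q. Shi. A growth-fragmentation model related to Ornstein-Uhlenbeck type processes. arXiv:1702.01091.
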